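# A short proof of the representation theorem for exchangeable Borel data structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerstenberg proved that every exchangeable law on a Borel data structure is the image of independent uniform variables under an almost surely natural transformation. His proof is a reduction to the Aldous–Hoover–Kallenberg theorem for arrays of unbounded dimension. We give a direct proof from textbook measure theory, which also proves that theorem. The uniform variables are defined from the data by three formulas, for all finite sets at once. No induction on the dimension, equivariant coding lemma or coupling argument is needed. The finite-depth and strong forms of the theorem, and the de Finetti decomposition, follow quickly.

## 1. The theorem

The letters $a,b,c,d,e,m$ denote finite sets, $\mathbb N=\{1,2,\dots\}$, and $[n]=\{1,\dots,n\}$. A *Borel space* is a measurable space isomorphic to a Borel subset of $[0,1]$. We follow the definitions of [G].

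A *Borel data structure* $D$ assigns a Borel space $D_a$ to each finite set $a$, and a Borel map $D[\tau]:D_a\to D_b$ to each injection $\tau:b\to a$, such that
$$D[\mathrm{id}]=\mathrm{id},\qquad D[\tau\circ\rho]=D[\rho]\circ D[\tau].$$
When $\tau$ is the inclusion of $b\subseteq a$, we write $x|_b$ for $D[\tau]x$. The structure is *$k$-determined* if each $x\in D_a$ is determined by its restrictions $x|_b$ with $|b|\le k$. The least such $k$ is its *depth*.

An *exchangeable law* $\mu$ on $D$ is a family of probability measures $\mu_a$ on $D_a$ such that every $D[\tau]$ maps $\mu_a$ to $\mu_b$.

The basic example is the structure
$$R_a=[0,1]^{2^a},\qquad R[\tau](u_e)_{e\subseteq a}=(u_{\tau e})_{e\subseteq b},$$
with Lebesgue measure $\lambda_a$ on $R_a$. A *representation* of $\mu$ is a family of Borel maps $\eta_a:R_a\to D_a$ such that:

* **(R1)** $\eta_a$ maps $\lambda_a$ to $\mu_a$ for every $a$;
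* **(R2)** $D[\tau]\circ\eta_a=\eta_b\circ R[\tau]$ holds $\lambda_a$-almost everywhere, for every injection $\tau:b\to a$.

**Theorem 1** ([G, Theorems 3 and 4]). *Every exchangeable law on every Borel data structure $D$ has a representation. If $D$ is $k$-determined, each $\eta_a(u)$ can be chosen to depend only on the $u_e$ with $|e|\le k$.*

This contains Hoover's theorem on jointly exchangeable arrays indexed by all finite tuples of distinct integers [G, Theorem A]. To see this, let $D_a$ be the space of arrays indexed by such tuples from $a$, and put $f_n(u)=\eta_{[n]}(u)(1,\dots,n)$. By (R1) and (R2), the array has the same law as the array whose entry at $(\tau1,\dots,\tau n)$ is $f_n((U_{\tau e})_{e\subseteq[n]})$, with the $U_e$ independent and uniform.

## 2. Earlier proofs and what is new

**Earlier proofs.** The array theorem is due to Aldous [A81] in dimension two and to Hoover [H] in general. Hoover used nonstandard analysis; see [ES, T] for related ultraproduct arguments.

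The standard probabilistic proof of the general case is Kallenberg's ([K92], [K05, Chapter 7]). It combines conditional independence with coupling, coding and inversion lemmas in a recursive construction. Austin [Au08] gives a streamlined account for bounded dimension. He builds a tower of symmetric probability kernels by induction and treats directed arrays as a further case. The proofs in [Au13] and [CFGKL] concern two-dimensional arrays.

Gerstenberg takes Hoover's theorem as given. He classifies natural transformations into arrays, embeds $D$ in an array structure, and constructs an almost surely natural left inverse of the embedding. Finite depth requires a separate factorization argument. The simplest complete route to Theorem 1 that I know in the literature is the probabilistic proof of Hoover's theorem followed by this reduction.

**What is new.** The contribution is the proof, which replaces both halves of that route. It rests on two choices.

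1. We first sort each finite set by independent random labels. The datum attached to a set is then unchanged by permutations of that set. This handles directed arrays and arbitrary functors in the same way.
2. We then compute the uniform variables from the data, using conditional distribution functions. These functions are almost surely unique, so they inherit every symmetry automatically. Any maps $\eta_a$ that recover the data from these variables then satisfy (R2).

| Task | Earlier route | Here |
|---|---|---|
| Higher dimensions | Recursion on the dimension | The same formulas for every set |
| Producing uniform variables | Coding and coupling lemmas | $U_a=F_a(Y_a)$ |
| Symmetry | Symmetric kernels or equivariant coding functions | Uniqueness of conditional probabilities |
| General $D$ | Embedding and almost surely natural inverse | No reduction needed |
| Finite depth | Factorization proposition | Two sentences |

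**Borrowed ideas.** The individual ingredients are classical.

* Conditioning on an infinite pool of extra indices appears in [A85]. Lemma 2 below is a form of the conditional independence used in [K05, Au08]. Its $L^2$ argument is that of [K05, Lemma 1.3], and we give it in full.
* Step 3 is Rosenblatt's transform [R], applied along inclusion of sets instead of a linear order. It plays the role of the independent complements of $\sigma$-fields in [ES].
* Ordering indices by uniform labels is a familiar device; see for example [CT, Section 2.1].

I know of no earlier proof that combines them in this way.

**Prerequisites.** We use the following textbook facts [K02, Ke], and no theorem about exchangeability.

* Countable products and disjoint unions of Borel spaces are Borel, and Kolmogorov's extension theorem holds for such products.
* A real random variable has an almost surely unique regular conditional distribution given any $\sigma$-field, and conditional expectations are computed by integrating against it.
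* If $Y$ has a continuous distribution function $F$, then $F(Y)$ is uniform on $[0,1]$.
* A $\sigma(Z)$-measurable variable with values in a Borel space is a measurable function of $Z$ (Doob–Dynkin).
* A Borel injection between nonempty Borel spaces has a Borel left inverse (Lusin–Souslin). This is needed only for finite depth.

## 3. Proof of Theorem 1

### Setting

By Kolmogorov's theorem there are random variables $X_c\sim\mu_c$, indexed by the finite sets $c\subset\mathbb Z$, with $X_c|_b=X_b$ for $b\subseteq c$. Their joint law is unique, since any finitely many of them are restrictions of a single one. Let $V_c$, for finite $c\subset\mathbb Z$, be independent uniform variables, independent of $X$.

We work on the canonical space $\Omega$ of pairs $(x,v)$ in which $x$ is compatible with restriction and the labels $v_{\{i\}}$ are distinct. An injection $\tau:\mathbb Z\to\mathbb Z$ restricts to bijections $\tau_c:c\to\tau c$. It defines a map $T_\tau:\Omega\to\Omega$ by
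$$X_c\circ T_\tau=D[\tau_c]X_{\tau c},\qquad V_c\circ T_\tau=V_{\tau c}.$$
By exchangeability and the uniqueness just noted, $T_\tau$ preserves $\mathbb P$. Hence, for any event $A$ and any sub-$\sigma$-field $\mathcal H$,
$$\mathbb P(A\mid\mathcal H)\circ T_\tau=\mathbb P(T_\tau^{-1}A\mid T_\tau^{-1}\mathcal H)\quad\text{a.s.}\tag{1}$$
Indeed, both sides are $T_\tau^{-1}\mathcal H$-measurable and have integral $\mathbb P(A\cap H)$ over $T_\tau^{-1}H$, for each $H\in\mathcal H$.

### Step 1: Sort

Let $\rho_c:[|c|]\to c$ list the elements $i\in c$ in increasing order of $V_{\{i\}}$. Put
$$\boxed{S_c=\big(V_c,\ D[\rho_c]X_c\big).}$$
This is a random element of the Borel space $E=[0,1]\times\bigsqcup_{n\ge0}D_{[n]}$.

Sorting commutes with relabelling: $\tau_c\circ\rho_c(T_\tau\omega)=\rho_{\tau c}(\omega)$. By functoriality,
$$S_c\circ T_\tau=S_{\tau c}.\tag{2}$$
Also, $X_c$ is a Borel function of $(S_e)_{e\subseteq c}$. The singletons determine $\rho_c$, and we apply $D[\rho_c^{-1}]$ to the second coordinate of $S_c$.

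### Step 2: Pool

Let $M=\mathbb Z\setminus\mathbb N$. Fix a Borel isomorphism $h$ from the countable product $E^{\{m\subset M\,:\,m\text{ finite}\}}$ onto a Borel subset of $[0,1]$. For finite $a\subset\mathbb N$ put
$$\boxed{Y_a=h\big((S_{a\cup m})_{m\subset M}\big).}$$
Define two $\sigma$-fields $\mathcal B_a\subseteq\mathcal G_a$, both trivial when $a=\emptyset$:
$$
\begin{aligned}
\mathcal B_a&=\sigma(Y_b: b\subsetneq a)&&=\sigma(S_c: c\subset M\cup a,\ c\not\supseteq a),\\
\mathcal G_a&=\sigma(Y_b: b\subset\mathbb N,\ b\not\supseteq a)&&=\sigma(S_c: c\subset\mathbb Z,\ c\not\supseteq a).
\end{aligned}
$$

**Lemma 2.** *$Y_a$ has the same conditional law given $\mathcal G_a$ as given $\mathcal B_a$.*

*Proof.* Let $d$ be finite with $a\subseteq d\subset M\cup a$, and let $A\in\sigma(S_c:c\subseteq d)$. Choose an injection $\tau:\mathbb Z\to\mathbb Z$ that has image $M\cup a$ and fixes $d$ pointwise. By (2), $T_\tau^{-1}A=A$ and $T_\tau^{-1}\mathcal G_a=\mathcal B_a$.

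By (1), $\mathbb P(A\mid\mathcal G_a)$ and $\mathbb P(A\mid\mathcal B_a)$ therefore have the same $L^2$ norm. The second is an orthogonal projection of the first, so they are equal. As $d$ varies, these events $A$ form an algebra whose generated $\sigma$-field contains $\sigma(Y_a)$. The monotone class theorem finishes the proof. ∎

### Step 3: Rank

Let $F_a(t)=\mathbb P(Y_a\le t\mid\mathcal B_a)$ be a regular conditional distribution function, and put
$$\boxed{U_a=F_a(Y_a).}$$
Write $U|_a=(U_e)_{e\subseteq a}$. These variables have three properties.

**(i) The $U_a$ are independent and uniform.**

The variable $V_a$ is independent of $\mathcal G_a$, because $S_c$ involves only $X_c$ and the $V_e$ with $e\subseteq c$. It is also a Borel function of $Y_a$. So, almost surely, the conditional law of $Y_a$ given $\mathcal G_a$ has Lebesgue measure as an image, and hence has no atoms. By Lemma 2 its distribution function is $F_a$. Thus $U_a$ is conditionally uniform given $\mathcal G_a$; that is, it is uniform and independent of $\mathcal G_a$.

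Among finitely many distinct sets, take one of largest size, $a$. For each other set $b$, the variable $U_b$ is a function of $(Y_e)_{e\subseteq b}$ and so is $\mathcal G_a$-measurable. Hence $U_a$ is independent of the others jointly. Remove $a$ and repeat.

**(ii) $Y_a$ is almost surely a Borel function of $U|_a$.**

We have
$$Y_a=\inf\{t\in\mathbb Q\cap[0,1]:F_a(t)\ge U_a\}\quad\text{a.s.}$$
This can fail only if $U_a=F_a(t)$ for some rational $t$. That is a null event, since $U_a$ is uniform and independent of $F_a(t)$. So $Y_a$ is almost surely a Borel function of $U_a$ and $(Y_b)_{b\subsetneq a}$. Substituting repeatedly for these $Y_b$ gives the claim.

**(iii) $U_a\circ T_\pi=U_{\pi a}$ almost surely, for each permutation $\pi$ of $\mathbb Z$ that fixes $M$ pointwise.**

By (2), $Y_b\circ T_\pi=Y_{\pi b}$ for every $b$, so $T_\pi^{-1}\mathcal B_a=\mathcal B_{\pi a}$. By (1), almost surely $F_a(t)\circ T_\pi=F_{\pi a}(t)$ for all rational $t$, and hence for all $t$ by right continuity. Evaluate at $t=Y_a\circ T_\pi=Y_{\pi a}$.

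### Conclusion

For finite $a\subset\mathbb N$, Step 1 shows that $X_a$ is a Borel function of $(Y_e)_{e\subseteq a}$. By (ii), there is a Borel map $\eta_a:R_a\to D_a$ with
$$X_a=\eta_a(U|_a)\quad\text{a.s.}\tag{3}$$

If $D$ is $k$-determined, then by Lusin–Souslin $X_a$ is a Borel function of the $X_b$ with $b\subseteq a$ and $|b|\le k$. Applying (3) to these $b$, we can choose $\eta_a$ to use only the coordinates with $|e|\le k$.

Property (R1) follows from (3) and (i). For (R2), let $\tau:b\to a$ be an injection between finite subsets of $\mathbb N$, and extend it to a permutation $\pi$ as in (iii). Almost surely,
$$D[\tau]\,\eta_a(U|_a)=D[\tau]X_a=X_b\circ T_\pi=\eta_b(U|_b\circ T_\pi)=\eta_b\big(R[\tau](U|_a)\big).$$
Since $U|_a\sim\lambda_a$, this is (R2).

It remains to transport $\eta$ to finite sets $a\not\subset\mathbb N$. Choose bijections $\beta_a:a\to[|a|]$, using global choice as in [G], and put
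$$\eta_a=D[\beta_a]\circ\eta_{[|a|]}\circ R[\beta_a^{-1}].$$
Set $\beta_a=\mathrm{id}$ for $a\subset\mathbb N$. Property (R1) and the restriction on coordinates are preserved, and (R2) for $\tau$ follows from (R2) for $\beta_a\tau\beta_b^{-1}$. This proves Theorem 1. ∎

## 4. The strong form and the de Finetti decomposition

This section derives two further principal results of [G]. It is not needed for Theorem 1.

### Exact naturality for arrays

An *indexing system* $I$ assigns a finite set $I_a$ to each finite set $a$, and an injection $I[\tau]:I_b\to I_a$ to each injection $\tau:b\to a$. It preserves composition, sends inclusions to inclusions, and satisfies $I_a\cap I_b=I_{a\cap b}$. Together with a Borel space $\mathcal X$, it defines the *array-type* structure
$$D_a=\mathcal X^{I_a},\qquad D[\tau]x=x\circ I[\tau].$$

**Corollary 3** ([G, Theorem 5]). *If $D$ is a countable product of array-type structures, then Theorem 1, including its finite-depth clause, holds with (R2) valid everywhere.*

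*Proof.* We modify a representation $\eta$ on null sets. This can be done separately in each factor, so assume $D_a=\mathcal X^{I_a}$ with $\mathcal X\subseteq[0,1]$.

For $i\in I_a$, consider the pairs $(\alpha,j)$ in which $\alpha:[n]\to a$ is injective, $j\in I_{[n]}$ and $I[\alpha]j=i$. Any enumeration of a set $d\subseteq a$ with $i\in I_d$ gives such a pair. Call the pairs with the least possible $n$ the *charts* of $i$. They form a finite nonempty set, so we can define a Borel map by
$$\tilde\eta_a(u)(i)=\min_{\text{charts }(\alpha,j)\text{ of }i}\ \eta_{[n]}(R[\alpha]u)(j).$$
By (R2), each term equals $\eta_a(u)(i)$ almost everywhere. Thus $\tilde\eta_a=\eta_a$ almost everywhere. If $\eta$ uses only coordinates with $|e|\le k$, so does $\tilde\eta$.

Now let $\tau:b\to a$ be injective and $i\in I_b$. Let $(\gamma,j)$ be a chart of $I[\tau]i$, and let $d$ be the image of $\gamma$. Then
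$$I[\tau]i\in I_d\cap I_{\tau b}=I_{d\cap\tau b},$$
so minimality forces $d\subseteq\tau b$. Hence $\gamma=\tau\alpha$ for an injection $\alpha$ into $b$, and $I[\alpha]j=i$ because $I[\tau]$ is injective. Conversely, any pair $(\alpha,j)$ for $i$ gives the pair $(\tau\alpha,j)$ for $I[\tau]i$.

So the charts of $I[\tau]i$ are exactly the pairs $(\tau\alpha,j)$ with $(\alpha,j)$ a chart of $i$. Since $R[\tau\alpha]=R[\alpha]\circ R[\tau]$, we get
$$\tilde\eta_a(u)(I[\tau]i)=\tilde\eta_b(R[\tau]u)(i)\qquad\text{for every }u.$$
This is (R2) with no exceptional set. ∎

### Decomposition

An exchangeable law $\nu$ has the *independence property* if, for all disjoint $a$ and $b$, the restrictions to $a$ and $b$ are independent under $\nu_{a\cup b}$. Give the set of exchangeable laws the $\sigma$-field generated by the evaluations $\nu\mapsto\nu_{[n]}(A)$.

**Corollary 4** ([G, Theorem 1]). *The laws with the independence property form a measurable set $\mathcal E$. Each exchangeable law $\mu$ equals $\int_{\mathcal E}\nu\,d\Xi(\nu)$ for a unique probability measure $\Xi$ on $\mathcal E$, and every such mixture is exchangeable. If $\mu\in\mathcal E$, it has a representation that does not use $u_\emptyset$.*

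*Proof.* It suffices to test independence for $a,b\subset\mathbb N$ on countable generating algebras, so $\mathcal E$ is measurable. Mixtures of exchangeable laws are exchangeable by linearity.

*Existence.* Take a representation $\eta$ of $\mu$, and let $\eta^t$ be $\eta$ with $u_\emptyset$ frozen at $t$. By Fubini's theorem, for almost every $t$ the family $\eta^t$ satisfies the countably many conditions (R2) with $a,b\subset\mathbb N$. After transport to all finite sets as above, $\eta^t$ therefore represents an exchangeable law $\nu^t$. Disjoint sets have no common nonempty subset, so $\nu^t\in\mathcal E$. By Fubini again, $t\mapsto\nu^t$ is measurable and $\mu=\int_0^1\nu^t\,dt$.

*Uniqueness.* Let $A_j\subseteq D_{[n_j]}$ be Borel sets, for $1\le j\le r$. For large $n$, choose injections $\tau_j:[n_j]\to[n]$ with disjoint images. The independence property gives
$$\int_{\mathcal E}\prod_{j=1}^r\nu_{[n_j]}(A_j)\,d\Xi(\nu)=\mu_{[n]}\Big(\bigcap_{j=1}^r D[\tau_j]^{-1}A_j\Big).$$
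Thus $\mu$ determines all mixed moments of the evaluations. As these are bounded, $\mu$ determines their joint laws, and hence $\Xi$.

Finally, countably many evaluations determine a law, so $\{\mu\}$ is measurable. If $\mu\in\mathcal E$, uniqueness gives $\nu^t=\mu$ for almost every $t$. Any such $\eta^t$ is the required representation. ∎

## References

[A81] D. J. Aldous, Representations for partially exchangeable arrays of random variables, *J. Multivariate Anal.* 11 (1981), 581–598.

[A85] D. J. Aldous, Exchangeability and related topics, in *École d'Été de Probabilités de Saint-Flour XIII*, Lecture Notes in Math. 1117, Springer, 1985, 1–198.

[Au08] T. Austin, On exchangeable random variables and the statistics of large graphs and hypergraphs, *Probab. Surv.* 5 (2008), 80–145.

[Au13] T. Austin, *Exchangeable random arrays*, lecture notes, Indian Institute of Science, 2013.

[CFGKL] L. Chen, T. Fritz, T. Gonda, A. Klingler and A. Lorenzin, The Aldous–Hoover theorem in categorical probability, *Algebraic Statistics* 16 (2025), 131–174.

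[CT] H. Crane and H. Towsner, Relatively exchangeable structures, arXiv:1509.06733.

[ES] G. Elek and B. Szegedy, A measure-theoretic approach to the theory of dense hypergraphs, arXiv:0810.4062.

[G] J. G. Gerstenberg, Exchangeable laws in Borel data structures, arXiv:2208.10667.

[H] D. N. Hoover, *Relations on probability spaces and arrays of random variables*, preprint, Institute for Advanced Study, 1979.

[K92] O. Kallenberg, Symmetries on random arrays and set-indexed processes, *J. Theoret. Probab.* 5 (1992), 727–765.

[K02] O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.

[K05] O. Kallenberg, *Probabilistic Symmetries and Invariance Principles*, Springer, 2005.

[Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[R] M. Rosenblatt, Remarks on a multivariate transformation, *Ann. Math. Statist.* 23 (1952), 470–472.

[T] H. Towsner, An Aldous–Hoover theorem for Radon distributions, arXiv:2306.03057.
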